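\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[margin=1.1in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title{On the entropy method for the M\"obius ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The M\"obius ladder $K_{5,5}\setminus C_{10}$ is the smallest open case of
Sidorenko's inequality. We prove that the entropy method, as formalized by
Szegedy, cannot establish this case, however many couplings and auxiliary
vertices are used. It cannot even approach the conjectured exponent $15$.
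On the other hand, we show that the method gives the exponent $15\frac23$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\Hom(H,G)$ for the set of
homomorphisms from $H$ to $G$, and put
$t_H(G):=|\Hom(H,G)|/{\rm v}(G)^{{\rm v}(H)}$. The host graph $G$ always has
$n$ vertices and edge density $p:=t_{K_2}(G)>0$. A graph $H$ is called
\emph{Sidorenko} if
\begin{equation}\label{eq:sid}
  t_H(G)\geq p^{{\rm e}(H)}\qquad\text{for every }G .
\end{equation}

The conjecture that all bipartite graphs have this property \cite{Sid93} was
recently disproved by a graph on $35$ vertices \cite{OpenAI}. Its best-known
test case is still undecided. This is the \emph{M\"obius ladder}
$M=K_{5,5}\setminus C_{10}$, the Levi graph of the $3$-uniform tight cycle of
length $5$. It has vertices $x_i,y_i$ ($i\in\mathbb{Z}_5$), and $y_i$ is
adjacent to $x_{i-1},x_i,x_{i+1}$. The question is whether $t_M(G)\geq p^{15}$.

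The basic source of lower bounds on densities is the gluing of two copies of a
graph along a set of vertices. For signed kernels, the positive graph conjecture
\cite{Camarena} says that a single such gluing accounts for every graph whose
density is always nonnegative. Sidorenko \cite{Sid22} carried this conjecture
over to hypergraphs and connected the two settings through Levi graphs.
When the host is a graph, much more is possible: one may glue repeatedly, keep
track of entropy, and then forget some of the vertices. This is the
\emph{entropy method}, developed in \cite{KR,LiSz,KLL,CKLL,Szegedy}.
Szegedy \cite{Szegedy} put it in a general form, which covered all cases of
\eqref{eq:sid} known at the time. We ask whether gluing in this wide sense is
enough for $M$.

Several narrower approaches are known to fail. The graph $M$ is not positive,
as all its degrees are odd \cite{CLV}. It is not weakly norming \cite{LS}, and
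its inequality has no sum-of-squares proof \cite{BRST}. These results do not
exclude an entropy proof that passes through a large symmetric graph
containing $M$.

A subgraph $\Gamma'$ of $\Gamma$ is a \emph{retract} if some homomorphism
$\Gamma\to\Gamma'$ fixes each vertex of $\Gamma'$. Let $\C$ be the smallest
class of graphs that contains $K_2$, and contains $\Gamma=\Gamma_1\cup\Gamma_2$
whenever $\Gamma_1,\Gamma_2\in\C$ and both are retracts of $\Gamma$. For
instance, $\C$ is closed under gluing two copies of a graph along an arbitrary
set of vertices. We call a homomorphism $M\to G$ \emph{visible} if it is a
composition of homomorphisms $M\to\Gamma\to G$ with $\Gamma\in\C$. The graph
$\Gamma$ may depend on the homomorphism and may be of any size. Let $t_M^*(G)$
be the number of visible homomorphisms divided by $n^{10}$. Our main result is

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is a graph $G$ such that
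\[
  t_{C_4}(G)\leq(1+\varepsilon)\,p^4,\qquad
  |t_M(G)-p^{15}|\leq\varepsilon p^{15},\qquad
  t_M^*(G)\leq\varepsilon p^{15}.
\]
\end{theorem}

To state what this means for the entropy method, we recall the definitions of
\cite[Section~3]{Szegedy}. A \emph{coupling structure} has a graph $\Gamma$,
called its \emph{frame}, and assigns to each $G$ a probability distribution on
$\Hom(\Gamma,G)$. These structures are generated by two rules. First, the
uniform distribution on $\Hom(K_2,G)$ is a coupling structure. Second, suppose
that two coupling structures have, for every $G$, the same marginal on two
vertex sets matched by a fixed bijection. Then we may glue their frames along
these sets and make the two sides conditionally independent given the common
part.

A coupling structure and a homomorphism $H\to\Gamma$ induce a distribution on
$\Hom(H,G)$, which we call a \emph{coupling distribution}. A distribution on
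$\Hom(H,G)$ is a \emph{witness} if its entropy is at least
$\log\big(p^{{\rm e}(H)}n^{{\rm v}(H)}\big)$. The method proves \eqref{eq:sid}
by finding a coupling distribution that is a witness.

\begin{proposition}\label{th:frames}
The frame of every coupling structure belongs to $\C$. Hence every coupling
distribution on $\Hom(M,G)$ is supported on visible homomorphisms.
\end{proposition}

\begin{corollary}\label{th:barrier}
There are $\delta>0$ and a graph $G$ such that every coupling distribution on
$\Hom(M,G)$ has entropy at most $\log(p^{15+\delta}n^{10})$. The same holds for
mixtures and limits of coupling distributions. In particular, none of them is a
witness.
\end{corollary}

No smaller bipartite graph has this property, because the method works whenever
one part has at most four vertices \cite{Szegedy}. The obstruction also survives
the addition of any number of $4$-cycles.

\begin{corollary}\label{th:cycles}
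Let $H$ be the disjoint union of $M$ and $k$ copies of $C_4$. For every $k$,
there is a graph $G$ such that no coupling distribution on $\Hom(H,G)$ is a
witness.
\end{corollary}

In the positive direction, a theorem of Conlon, Fox and Sudakov \cite{CFS} gives
$t_M(G)\geq p^{17}$. We lower this exponent, and we show that two copies of
$K_{2,3}$ achieve what $4$-cycles cannot.

\begin{theorem}\label{th:lower}
Every graph $G$ satisfies
\[
  t_M(G)\geq t^*_M(G)\geq p^{47/3}
  \qquad\text{and}\qquad
  t^*_M(G)\,t_{K_{2,3}}(G)^2\geq p^{27}.
\]
In particular, the disjoint union of $M$ and two copies of $K_{2,3}$ is
Sidorenko.
\end{theorem}

The reason behind Theorem~\ref{th:main} is topological. The five $4$-cycles of
$M$ form a M\"obius band. Suppose that the edges of $G$ carry signs, and that all
$4$-cycles are positive. We show that the core of the band is then positive in
every visible copy of $M$. We then construct such a graph in which the core is
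negative in half of all copies. The signs are discriminants of symmetric matrices
of half rank. We borrow this device from \cite{OpenAI}, where large matrices are
needed; here $2\times2$ matrices suffice.

\section{Proofs}

A \emph{signing} of a graph assigns $+1$ or $-1$ to each edge. The sign of a
walk is the product of the signs of its edges. We call a signing \emph{flat} if
every closed walk of length $4$ has sign $+1$. The pullback of a flat signing
along a homomorphism is flat.

For $j\in\mathbb{Z}_{10}$, put $w_j:=x_{j \bmod 5}$ if $j$ is even, and
$w_j:=y_{j \bmod 5}$ if $j$ is odd. The edges of $M$ are the pairs $w_jw_{j+1}$
and $w_jw_{j+5}$. Let $Z_j$ be the $6$-cycle $w_jw_{j+1}\cdots w_{j+5}$. Thus
\[
  Z_0=x_0\,y_1\,x_2\,y_3\,x_4\,y_0 .
\]
The symmetric difference of $Z_j$ and $Z_{j+1}$ is the $4$-cycle
$w_jw_{j+1}w_{j+6}w_{j+5}$. So in a flat signing of $M$, all ten cycles $Z_j$
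have the same sign. If $\varphi$ is a homomorphism from $M$ to a graph with a flat
signing, we call the common sign of the walks $\varphi(Z_j)$ the \emph{twist} of
$\varphi$.

\begin{lemma}\label{th:sep}
Let $A,B\subseteq V(M)$ be disjoint sets with no edges between them. Then some
$Z_j$ has no edge inside $A$, or some $Z_j$ has no edge inside $B$.
\end{lemma}

\begin{proof}[\bf Proof]
Any two of the vertices $y_i$ have at least four neighbors in total. Hence either
$A$ contains at most one of the $y_i$, or $B$ contains at most one of the $x_i$.
So for one of the two sets, there is a vertex $w_j$ that meets every edge inside
that set. The cycle $Z_{j+1}$ avoids $w_j$.
\end{proof}

\begin{lemma}\label{th:twist}
If $G$ has a flat signing, then every visible homomorphism $M\to G$ has twist
$+1$.
\end{lemma}

\begin{proof}[\bf Proof]
After pulling the signing back, it is enough to prove the following: for every
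$\Gamma\in\C$ and every flat signing of $\Gamma$, each homomorphism
$\varphi:M\to\Gamma$ has twist $+1$. We use induction on the construction of
$\Gamma$. If $\Gamma=K_2$, the twist is the sixth power of a sign.

Let $\Gamma=\Gamma_1\cup\Gamma_2$, where $\Gamma_1,\Gamma_2\in\C$ are retracts.
Put
\[
  A:=\{v:\varphi(v)\notin V(\Gamma_2)\},\qquad
  B:=\{v:\varphi(v)\notin V(\Gamma_1)\}.
\]
Each vertex and each edge of $\Gamma$ lies in $\Gamma_1$ or in $\Gamma_2$, so
Lemma~\ref{th:sep} applies. By symmetry, we may assume that $Z_j$ has no edge
inside $B$. Let $\rho:\Gamma\to\Gamma_1$ be a retraction. The maps $\varphi$ and
$\rho\circ\varphi$ agree outside $B$.

Consider a vertex $v\in B$ on $Z_j$, and let $u,u'$ be its neighbors on $Z_j$.
As $u,u'\notin B$, the sequence
$\varphi(u),\varphi(v),\varphi(u'),\rho(\varphi(v))$ is a closed walk in
$\Gamma$. By flatness, the images of the path $uvu'$ under $\varphi$ and under
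$\rho\circ\varphi$ have equal signs. These paths are edge-disjoint for different
$v$, and the two maps agree on the remaining edges of $Z_j$. Therefore $\varphi$
has the same twist as $\rho\circ\varphi:M\to\Gamma_1$, which is $+1$ by
induction.
\end{proof}

We turn to the construction of the host. Let $q\equiv1\pmod 4$ be a prime, and
let $\chi$ be the quadratic character of $\FF_q$, with $\chi(0)=0$. Asymptotic
notation refers to $q\to\infty$. Let $V$ be the $3$-dimensional space of symmetric
$2\times2$ matrices over $\FF_q$. A matrix of rank one can be written as
$\lambda vv^{\mathsf T}$, and
\[
  \sigma(\lambda vv^{\mathsf T}):=\chi(\lambda)
\]
does not depend on the representation. Since $\chi(-1)=1$, we have
$\sigma(-a)=\sigma(a)$. The singular matrices form a union of $q+1$
one-dimensional subspaces. We call the translates of these subspaces
\emph{null lines}. There are $(q+1)q^2$ of them.

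Let $G_0$ be the graph on $V$ in which $a$ and $b$ are adjacent when $a-b$ has
rank one. It is $(q^2-1)$-regular, and each edge lies on a unique null line. We
give the edge $ab$ the sign $\sigma(a-b)$. Put
\[
  f(a,b):=\chi(\det(a-b)),
\]
and say that $a$ and $b$ are \emph{far} if $f(a,b)\neq0$. Let $d(a,b,c)$ be the
number of common neighbors of $a,b,c$ in $G_0$.

\begin{lemma}\label{th:geom}
Let $a,b,c\in V$ be distinct.
\begin{enumerate}
\item[(i)] Let $y$ be a common neighbor of $a$ and $b$. If $a$ and $b$ are far,
then $\sigma(a-y)\,\sigma(b-y)=f(a,b)$. Otherwise, $a,b,y$ lie on a null line.
\item[(ii)] The points $a$ and $b$ have at most $q+1$ common neighbors.
\item[(iii)] If $a,b,c$ do not lie on a null line, then $d(a,b,c)\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Write $a-y=\lambda vv^{\mathsf T}$ and $b-y=\mu ww^{\mathsf T}$. Then
$\det(a-b)=-\lambda\mu\det(v,w)^2$, which gives (i).

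If $a,b$ are not far, their common neighbors lie on the line $ab$. If they are
far, each null line through $b$ contains at most one neighbor of $a$. Indeed, by
(i), two such neighbors would force $a$ onto this line. This proves (ii).

For (iii), assume that $c=0$. The bilinear form
$\langle y,a\rangle:=\det y+\det a-\det(y-a)$ is nondegenerate, and a common
neighbor $y$ satisfies
\[
  \det y=0,\qquad \langle y,a\rangle=\det a,\qquad \langle y,b\rangle=\det b .
\]
If $b=\lambda a$, then $\lambda\neq0,1$, and a solution would give
$\lambda\det a=\lambda^2\det a$. Then $\det a=0$, and $a,b,c$ would lie on a null
line. So we may assume that $a,b$ are linearly independent. The last two
equations now define an affine line, on which $\det$ is a polynomial of degree at
most $2$. If there are three common neighbors, this polynomial is zero. Its
leading coefficient then shows that two of these neighbors are not far. By (i),
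$a,b,c$ lie on the null line through them, a contradiction.
\end{proof}

Let $F$ be one of $K_2$, $C_4$, $M$. We call a homomorphism $F\to G_0$
\emph{generic} if any two distinct vertices in the same part of $F$ have far
images. From now on, we use the letters $x_i,y_i$ also for the images of the
vertices of $M$.

\begin{lemma}\label{th:tail}
The number of non-generic homomorphisms to $G_0$ is $O(q^7)$ for $C_4$, and
$O(q^{14})$ for $M$.
\end{lemma}

\begin{proof}[\bf Proof]
Both graphs have an automorphism that exchanges the parts, so it is enough to
consider a failure in one given part. For $C_4$, Lemma~\ref{th:geom}(ii) bounds
the count by $q^3\cdot q^4+q^5(q+1)^2$.

For $M$, we sum $\prod_i d(x_{i-1},x_i,x_{i+1})$ over the tuples
$(x_0,\ldots,x_4)$ that are not pairwise far. By Lemma~\ref{th:geom}, the $i$th
factor is $O(q^{r_i})$, where $r_i=2$ if its three points coincide, $r_i=0$ if
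they are distinct and do not lie on a null line, and $r_i=1$ otherwise. Put
$r:=\sum_i r_i$. Let the tuple consist of $k$ distinct points, and let $\ell$ be
the largest number of these points on a null line. Then $k\leq4$ or $\ell\geq2$.
The number of such tuples is $O(q^{3k})$, and it is $O(q^{3k-2\ell+3})$ if
$\ell\geq2$. Writing this number as $O(q^s)$, we have the following bounds.
\[
\begin{array}{c|c|c|cc|cc|cccc}
 k    & 1 & 2 & 3 & 3 & 4 & 4 & 5 & 5 & 5 & 5\\
 \ell & 1 & \leq2 & \leq2 & 3 & \leq2 & \geq3 & 2 & 3 & 4 & 5\\ \hline
 s    & 3 & 6 & 9 & 6 & 12 & 9 & 14 & 12 & 10 & 8\\
 r\leq{} & 10 & 7 & 5 & 6 & 2 & 5 & 0 & 2 & 2 & 5
\end{array}
\]
To check the last row, note that for $k=2,3,4,5$ the number of indices with
$r_i=2$ is at most $2,1,0,0$, respectively. This leaves the following cases.
\begin{itemize}
\item Let $k=3$ and $\ell\leq2$. If some consecutive triple is constant, then the
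two triples containing both remaining positions have $r_i=0$. So $r\leq5$ in any
case.
\item If $k=4$ and $\ell\leq2$, only triples containing both positions of the
repeated point contribute. There are at most two of them.
\item If $k=5$ and $\ell=2$, no triple contributes.
\item If $k=5$ and $\ell=3$, two contributing triples share at most one point.
There are at most two such triples among five points.
\item If $k=5$ and $\ell=4$, the three triples containing the point off the line
do not contribute.
\end{itemize}
In every column, $s+r\leq14$.
\end{proof}

\begin{lemma}\label{th:count}
For each $\tau\in\{+1,-1\}$, there are $(\frac12+o(1))\,q^{15}$ generic
homomorphisms $M\to G_0$ under which $Z_0$ has sign $\tau$.
\end{lemma}

\begin{proof}[\bf Proof]
We first show that for every graph $J$ with at least one edge on a fixed set of
$k$ indices,
\begin{equation}\label{eq:char}
  \sum_{x\in V^k}\;\prod_{ij\in E(J)}f(x_i,x_j)=o(q^{3k}).
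\end{equation}
The eigenvalues of the symmetric matrix $[f(a,b)]$ are the sums
$\sum_{u,v,w}\chi(uw-v^2)\,\psi(u,v,w)$, where $\psi$ is an additive character of
$\FF_q^3$. For fixed $v$ and $u\neq0$, the sum over $w$ is a Gauss sum of modulus
$\sqrt q$ or $0$. So the matrix has norm at most $q^{5/2}+q^2$. Fix all variables
in \eqref{eq:char} except the two ends of one edge. The remaining sum has the form
$\sum_{a,b}\xi(a)f(a,b)\zeta(b)$ with $|\xi|,|\zeta|\leq1$. Its modulus is at most
$q^3(q^{5/2}+q^2)=o(q^6)$, and \eqref{eq:char} follows.

Put $g(a,b,c):=1+f(a,b)f(b,c)f(c,a)$. If pairwise far points $a,b,c$ have a
common neighbor, then $g(a,b,c)=2$ by Lemma~\ref{th:geom}(i). Together with
Lemma~\ref{th:geom}(iii), this gives $0\leq d\leq g\leq2$ on pairwise far
triples. Neighbors of a vertex that lie on different null lines through it are
far. Hence the sum of $d$ over pairwise far triples is
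\[
  q^3(q^2-1)(q^2-q)(q-1)^2=(1+o(1))\,q^9 .
\]
By \eqref{eq:char}, the sum of $g$ over these triples is also $(1+o(1))\,q^9$. As
$g-d$ is a nonnegative integer, $d=g$ on all but $o(q^9)$ triples.

If $x_0,\ldots,x_4$ are pairwise far, Lemma~\ref{th:geom}(i) shows that $Z_0$ has
sign $f(x_0,x_2)f(x_2,x_4)f(x_4,x_0)$. Only $O(q^{14})$ tuples are not pairwise
far. In view of Lemma~\ref{th:tail}, the number we seek is therefore
\[
  \sum_{x}\frac{1+\tau f(x_0,x_2)f(x_2,x_4)f(x_4,x_0)}{2}
  \prod_{i\in\mathbb{Z}_5}g(x_{i-1},x_i,x_{i+1})\;+\;o(q^{15}),
\]
where $x$ runs over pairwise far tuples.

The triangles $T_i=\{i-1,i,i+1\}$ and $\{0,2,4\}$ are linearly independent in the
binary cycle space of $K_5$. Indeed, the pair $\{i-1,i+1\}$ lies in no $T_j$ with
$j\neq i$. So the $T_i$ are independent, and the only sum of them that could equal
$\{0,2,4\}$ is $T_1+T_3$, which has six edges. Expand the product above, using
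$f^2=1$. Every term other than the constant $\frac12$ corresponds to a graph with
at least one edge, and contributes $o(q^{15})$ by \eqref{eq:char}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:main}]
We delete about half of the edges of $G_0$ to make its signing flat. For each
null line $L$ and each point $a\in L$, choose a sign $s_L(a)$ uniformly and
independently. Let $G_1$ be the spanning subgraph of $G_0$ that retains an edge
$ab$ on $L$ exactly when
\[
  \sigma(a-b)=s_L(a)\,s_L(b).
\]
Consider a closed walk $a,y,b,y'$ in $G_1$. If $a=b$, its sign is $+1$. If $a$
and $b$ are far, its sign is $f(a,b)^2=1$. Otherwise, all four points lie on one
null line $L$, and the sign is a product of squares of values of $s_L$. Thus the
signing of $G_1$ is flat.

Let $F\in\{K_2,C_4,M\}$, and let $\mathcal S$ be a set of generic homomorphisms
$F\to G_0$ that is invariant under translations of $V$. A generic homomorphism
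places different edges on different null lines. Hence it survives in $G_1$ with
probability $2^{-{\rm e}(F)}$. Each null line has $q^2$ translates, so it carries
an edge of at most ${\rm e}(F)|\mathcal S|/q^2$ members of $\mathcal S$. Two
members whose edges use no common line survive independently. So the number of
survivors has variance at most ${\rm e}(F)^2|\mathcal S|^2/q^2$. By Chebyshev's
inequality, this number is $(2^{-{\rm e}(F)}+o(1))|\mathcal S|$ with probability
$1-o(1)$.

We apply this to the $q^3(q^2-1)$ ordered edges, to the generic homomorphisms of
$C_4$, of which there are at most $q^6(q+1)^2$, and to the two sets in
Lemma~\ref{th:count}. Non-generic homomorphisms are negligible by
Lemma~\ref{th:tail}, and homomorphisms of twist $-1$ are not visible by
Lemma~\ref{th:twist}. We obtain a graph $G_1$ with $q^3$ vertices and edge
density $p_1=(1+o(1))/(2q)$ such that
\[
  t_{C_4}(G_1)\leq(1+o(1))\,p_1^4,\qquad
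  t_M(G_1)=(1+o(1))\,p_1^{15},\qquad
  t^*_M(G_1)\leq\big(\tfrac12+o(1)\big)\,p_1^{15}.
\]

Finally, fix $m$ with $2^{-m}<\varepsilon$, and let $G$ be the $m$th tensor power
of $G_1$. Then $t_F(G)=t_F(G_1)^m$ for every $F$. The coordinates of a visible
homomorphism are visible, so $t_M^*(G)\leq t_M^*(G_1)^m$. For large $q$, the
graph $G$ has all three required properties.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{th:frames}]
We prove by induction that the frame $\Gamma$ belongs to $\C$ and that, for every
$G$, the distribution has support $\Hom(\Gamma,G)$. This is clear for $K_2$.

Let $\Gamma$ be obtained by gluing $\Gamma_1$ and $\Gamma_2$ along $S$. The
support of the conditionally independent coupling consists of all pairs from the
two supports that agree on $S$. This set is $\Hom(\Gamma,G)$. Since the two
marginals on $S$ are equal, a map $S\to V(G)$ extends to a homomorphism from
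$\Gamma_1$ if and only if it extends to a homomorphism from $\Gamma_2$. Take
$G=\Gamma_1$ and the inclusion of $S$. We get a homomorphism
$\Gamma_2\to\Gamma_1$ that fixes $S$, so $\Gamma_1$ is a retract of $\Gamma$.
The same holds for $\Gamma_2$, and hence $\Gamma\in\C$.
\end{proof}

\begin{proof}[\bf Proof of Corollaries~\ref{th:barrier} and~\ref{th:cycles}]
Entropy is at most the logarithm of the size of the support. Take $G$ from
Theorem~\ref{th:main} with $\varepsilon=\frac12$, and define $\delta>0$ by
$p^\delta=\frac12$. Coupling distributions, and hence their mixtures and limits,
are supported on the set of visible homomorphisms. This set has at most
$p^{15+\delta}n^{10}$ elements.

For Corollary~\ref{th:cycles}, choose $\varepsilon$ with
$\varepsilon(1+\varepsilon)^k<1$. The support of a coupling distribution on
$\Hom(H,G)$ then has at most
$\varepsilon(1+\varepsilon)^kp^{15+4k}n^{10+4k}$ elements, which is too few for a
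witness.
\end{proof}

In the last proof, $\Ent$ denotes entropy. A \emph{copy of $X$ over $S$} is a new
random variable $X'$ such that $(X',S)$ is distributed as $(X,S)$, and $X'$ is
conditionally independent of all earlier variables given $S$. We obtain it by
gluing the current coupling structure to itself along $S$ and ignoring the new
vertices that we do not need. Thus any sequence of copies, started from a random
edge, produces a coupling distribution.

\begin{proof}[\bf Proof of Theorem~\ref{th:lower}]
Let $(x,y)$ be a uniformly random ordered edge of $G$. Put $\alpha:=\Ent(y)$ and
$\beta:=\Ent(x\mid y)=\Ent(y\mid x)$, so that
\begin{equation}\label{eq:ab}
  \alpha\leq\log n,\qquad \alpha+\beta=\log(pn^2).
\end{equation}
Let $h_k$ be the joint entropy of $k$ copies of $x$ over $y$. Given these copies,
$y$ has conditional entropy $\alpha+k\beta-h_k$. Also, $h_2\leq2\alpha$ and
$h_{k+1}\geq h_k+\beta$. Let $N:=n^{10}\,t_M^*(G)$. By
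Proposition~\ref{th:frames}, $\log N$ is at least the entropy of any coupling
distribution on $\Hom(M,G)$. We use two such distributions.

The first is the standard one behind \cite{CFS,LiSz}. Let $x_0,\ldots,x_4$ be
copies of $x$ over $y$, and let $y_i$ be a copy of $y$ over
$(x_{i-1},x_i,x_{i+1})$. This gives
\begin{equation}\label{eq:first}
  \log N\geq h_5+5(\alpha+3\beta-h_3)\geq5\alpha+17\beta-4h_3 .
\end{equation}

For the second, put $y_1:=y$ and take, in this order,
\begin{itemize}
\item copies $x_0,x_1,x_2$ of $x$ over $y_1$;
\item a copy $y_0$ of $y_1$ over $(x_0,x_1)$, and a copy $y_2$ of $y_1$ over
$(x_1,x_2)$;
\item a copy $(x_3,z)$ of $(x_2,y_1)$ over $(x_0,y_0,x_1,y_2)$;
\item a copy $(x_4,y_3,y_4)$ of $(x_1,y_2,z)$ over $S:=(x_0,y_0,x_2,x_3)$.
\end{itemize}
After the third step, $z$ is adjacent to $x_0,x_1,x_3$, and $y_2$ is adjacent to
$x_1,x_2,x_3$. So after the fourth step, each $y_i$ is adjacent to
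$x_{i-1},x_i,x_{i+1}$.

The distribution after the third step is invariant under the exchange of
$(x_2,y_1)$ with $(x_3,z)$. Hence the ten variables $x_i,y_i$ have entropy
$2E-\Ent(S)$, where
\[
  E:=\Ent(S,x_1,y_1,y_2)
   =(\alpha+3\beta)+2(\alpha+2\beta-h_2)+\Ent(x_2\mid x_0,y_0,x_1,y_2).
\]
Given $(x_0,x_1)$, the variable $y_0$ is independent of $(x_2,y_2)$. Therefore the
last term equals
\[
  \Ent(x_0,x_1,x_2,y_2)-\Ent(x_0,x_1,y_2)
  \geq(h_3+\alpha+2\beta-h_2)-(h_2+\beta).
\]
It follows that $E\geq4\alpha+8\beta+h_3-4h_2\geq h_3+8\beta-4\alpha$. As
$(x_0,y_0)$ is a uniformly random edge, $\Ent(S)\leq3\alpha+\beta$. Thus
\begin{equation}\label{eq:second}
  \log N\geq2h_3+15\beta-11\alpha .
\end{equation}

Adding \eqref{eq:first} to twice \eqref{eq:second} and using \eqref{eq:ab}, we get
\[
  3\log N\geq47(\alpha+\beta)-64\alpha\geq\log(p^{47}n^{30}),
\]
which is the first assertion. Next, $y$, three copies of $x$ over $y$, and a copy
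of $y$ over these three vertices form a random homomorphism from $K_{2,3}$ with
entropy $2\alpha+6\beta-h_3$. By \eqref{eq:second} and \eqref{eq:ab},
\[
  \log N+2\log|\Hom(K_{2,3},G)|\geq27(\alpha+\beta)-34\alpha
  \geq\log(p^{27}n^{20}),
\]
which is the second assertion.
\end{proof}

\section{Concluding remarks}

We have not decided whether $M$ is Sidorenko. Theorem~\ref{th:main} shows that
a proof must count copies of $M$ that are not visible. It places no restriction
on arguments that rely on cancellation, such as the proof of Lov\'asz's local
theorem \cite{Lovasz}. By Corollary~\ref{th:cycles}, even the following weaker
statement lies beyond coupling distributions.

\begin{problem}
Is there a constant $k$ such that $t_M(G)\,t_{C_4}(G)^k\geq p^{15+4k}$ for every
$G$?
\end{problem}

Let $\gamma$ be the least exponent such that $t^*_M(G)\geq p^\gamma$ for all $G$.
Theorems~\ref{th:main} and~\ref{th:lower} give $15<\gamma\leq15\frac23$. We do not
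know its value.

\medskip

Lemma~\ref{th:sep} has no analogue for the longer bipartite M\"obius ladders, as
they contain two disjoint $4$-cycles with no edges between them. So our argument
does not exclude entropy proofs for these graphs.

\begin{thebibliography}{99}

\bibitem{Camarena}
O. Antol\'in Camarena, E. Cs\'oka, T. Hubai, G. Lippner, and L. Lov\'asz.
Positive graphs.
\emph{European J. Combin.}, 52:290--301, 2016.

\bibitem{BRST}
G. Blekherman, A. Raymond, M. Singh, and R. R. Thomas.
Simple graph density inequalities with no sum of squares proofs.
\emph{Combinatorica}, 40:455--471, 2020.

\bibitem{CFS}
D. Conlon, J. Fox, and B. Sudakov.
An approximate version of Sidorenko's conjecture.
\emph{Geom. Funct. Anal.}, 20:1354--1366, 2010.

\bibitem{CKLL}
D. Conlon, J. H. Kim, C. Lee, and J. Lee.
Some advances on Sidorenko's conjecture.
\emph{J. London Math. Soc.}, 98:593--608, 2018.

\bibitem{CLV}
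D. Conlon, J. Lee, and L. Versteegen.
Around the positive graph conjecture.
arXiv:2404.17467, 2024.

\bibitem{KLL}
J. H. Kim, C. Lee, and J. Lee.
Two approaches to Sidorenko's conjecture.
\emph{Trans. Amer. Math. Soc.}, 368:5057--5074, 2016.

\bibitem{KR}
S. Kopparty and B. Rossman.
The homomorphism domination exponent.
\emph{European J. Combin.}, 32:1097--1114, 2011.

\bibitem{LS}
J. Lee and B. Sch\"ulke.
Convex graphon parameters and graph norms.
\emph{Israel J. Math.}, 242:549--563, 2021.

\bibitem{LiSz}
J. L. X. Li and B. Szegedy.
On the logarithmic calculus and Sidorenko's conjecture.
arXiv:1107.1153, 2011.

\bibitem{Lovasz}
L. Lov\'asz.
Subgraph densities in signed graphons and the local Simonovits--Sidorenko
conjecture.
\emph{Electron. J. Combin.}, 18:P127, 2011.

\bibitem{OpenAI}
OpenAI.
A counterexample to Sidorenko's conjecture.
Preprint, \url{github.com/openai/math}, September 2026.

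\bibitem{Sid93}
A. Sidorenko.
A correlation inequality for bipartite graphs.
\emph{Graphs Combin.}, 9:201--204, 1993.

\bibitem{Sid22}
A. Sidorenko.
On positive hypergraphs.
\emph{European J. Combin.}, 106:103574, 2022.

\bibitem{Szegedy}
B. Szegedy.
An information theoretic approach to Sidorenko's conjecture.
arXiv:1406.6738, 2014.

\end{thebibliography}
\end{document}
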